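\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newcommand{\mbf}{\mathbf}
\newcommand{\msc}{\mathscr}
\newcommand{\op}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\imp}{\Longrightarrow}
\newcommand{\ifff}{\Longleftrightarrow}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathbf K}
\newcommand{\W}{\mathbf W}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\Q}{\mathscr Q}
\newcommand{\V}{\mathscr V}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}


\begin{document}

\title[Congruence lattices as lattices of theories]%
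{Which Congruence Lattices of Semilattices with Operators are
Lattices of Quasi-equational Theories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaricheva and Nation showed that every lattice of quasi-equational
theories is the congruence lattice of a semilattice with operators, and
proved a converse for bounded semilattices with a group of operators.
We show that the converse holds for any set of operators fixing $1$,
with a quasivariety of unary algebras, and that it is false without that
hypothesis: there is a nine-element semilattice with one operator whose
congruence lattice is not the lattice of theories of any quasivariety.
We also prove that a finite lattice with exactly one coatom is a lattice
of quasi-equational theories if and only if it is meet semidistributive.
\end{abstract}

\maketitle

\section{Introduction}

For a quasivariety $\msc K$ of structures, let $\op{L}_q(\msc K)$ be its
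lattice of subquasivarieties, and $\op{QTh}(\msc K)$ the dual lattice of
quasi-equational theories. The Birkhoff--Mal'cev problem asks for a
description of these lattices. Adaricheva and Nation
\cite[Theorem~5]{AN1} proved that each $\op{QTh}(\msc K)$ is isomorphic to
$\op{Con}(\bS,+,0,\msc F)$ for a join semilattice $\bS$ and a set $\msc F$
of \emph{operators}, that is, $(+,0)$-endomorphisms.

Several partial converses are known. The case with no operators is due to
Gorbunov and Tumanov \cite{GT}. The main theorem of \cite{AN2} covers
semilattices with a largest element $1$ and a group of operators, or more
generally a reductive, right cancellative monoid of operators fixing $1$.
Nation \cite{JBN} obtained a full converse for languages without equality.
With equality the full converse fails, but the obstruction in
\cite{AN1,AN2}, the absence of a \emph{pseudo-one}, cannot occur when
$\bS$ has a largest element. The monograph of Adaricheva, Hyndman, Nation
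and Nishida \cite{Primer} develops further representation methods. In
particular, it represents the completely distributive lattices with dually
compact least element, and the leaf $\mbf 1 \dot+ \op{Co}(\mbf 4)$ and
certain other lattices $\mbf 1 \dot+ \bL$, as subquasivariety lattices.

The natural statement to aim for is that $\op{Con}(\bS,+,0,\msc F)$ is a
lattice of quasi-equational theories whenever $\bS$ has a largest element.
We prove the following.
\begin{itemize}
\item The statement is true whenever every operator fixes $1$. No
condition on the monoid of operators is needed, and the quasivariety can be
taken to consist of algebras (Theorem~\ref{main}).
\item A lattice whose top element is completely join irreducible is a
lattice of quasi-equational theories if and only if it is the congruence
lattice of a semilattice with operators (Theorem~\ref{top}). For finite
lattices of this kind, both conditions are equivalent to meet
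semidistributivity (Corollary~\ref{coatom}). This solves the
Birkhoff--Mal'cev problem for finite lattices with one atom.
\item The statement is false in general, even for a finite semilattice with
one operator (Theorem~\ref{counter}). So the hypothesis $f(1)=1$ cannot be
dropped.
\end{itemize}
We have not been able to compare our results with the full text of
\cite{Primer}, which may contain further cases of Theorems~\ref{main}
and~\ref{top}. We know of no earlier form of Theorem~\ref{sd} or
Theorem~\ref{counter}.

Our conventions follow Gorbunov \cite{VG}. Languages have equality, and may
have any number of operation and relation symbols. A structure is
\emph{trivial} if it has one element and all its relations hold.
Embeddings reflect relations.

Let $\theta$ be a congruence of a join semilattice. An ideal is
\emph{$\theta$-closed} if it is a union of $\theta$-classes. For each $s$,
the set $\{u : (u+s) \mathrel\theta s\}$ is a $\theta$-closed ideal
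containing $s$. It follows that
\begin{equation}\tag{$*$}
s \mathrel\theta t \quad\text{iff}\quad
s \text{ and } t \text{ lie in the same $\theta$-closed ideals.}
\end{equation}

\section{Semilattices with operators fixing $1$}

Throughout this section, $\bS$ is a join semilattice with $0$ and $1$, and
$\msc F$ is a set of operators with $f(1)=1$ for all $f \in \msc F$.
As in \cite{AN2}, where the device is credited to Gorbunov, we use a
constant to reduce all laws to one variable. The difference is that our
function symbols compose freely, instead of obeying the relations of the
monoid generated by $\msc F$.

The language has a constant $e$ and a set $G$ of unary function symbols:
one symbol $f$ for each $f \in \msc F$, and one symbol $q_s$ for each
$s \in S$. For $g \in G$, let $\bar g$ be the operator $f$ if $g=f$, and
the identity if $g=q_s$. We abbreviate the equation
$q_s(x) \approx q_0(x)$ by $P_s(x)$; thus $P_0(x)$ always holds.
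Let $\msc K$ be the quasivariety with the following laws, for all
$g,h \in G$ and $s,t \in S$.
\begin{enumerate}
\item $g(e) \approx e$.
\item $g(x) \approx h(y) \imp x \approx y$.
\item $w(x) \approx x \imp x \approx e$, for each nonempty string $w$ over $G$.
\item $g(x) \approx h(x) \imp x \approx e$, if $g \ne h$ and at least one
of them is in $\msc F$.
\item $q_s(x) \approx q_t(x) \imp P_s(x)$, if $s \ne t$.
\item $P_{s+t}(x) \ifff P_s(x) \ \&\ P_t(x)$.
\item $P_s(g(x)) \ifff P_{\bar g(s)}(x)$.
\item $P_1(x) \imp x \approx e$.
\end{enumerate}

\begin{lm}\label{atomic}
Each equation involving no variable other than $x$ is equivalent in
$\msc K$ to some $P_s(x)$.
\end{lm}

\begin{proof}
By (1), terms without variables equal $e$, and $e \approx e$ is equivalent
to $P_0(x)$. By (1), (2) and (8), each equation $w(x) \approx e$ is
equivalent to $x \approx e$ and to $P_1(x)$.

Consider $u(x) \approx v(x)$ for strings $u,v$. If their lengths differ,
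cancel leading symbols by (2) and apply (3). This gives $x \approx e$,
which conversely implies the equation.

For equal lengths we use induction, the case of length zero being $P_0(x)$.
By (2), $gu(x) \approx hv(x)$ is equivalent to the conjunction of
$u(x) \approx v(x)$ and $g(y) \approx h(y)$, where $y=u(x)$. The latter is
equivalent to $P_r(y)$, where $r=0$ if $g=h$, $r=s+t$ if $g=q_s$ and
$h=q_t$ with $s \ne t$, and $r=1$ otherwise. Now apply (7) and (6).
\end{proof}

\begin{lm}\label{onevar}
Each subquasivariety of $\msc K$ is defined relative to $\msc K$ by laws of
the form $P_s(x) \ifff P_t(x)$.
\end{lm}

\begin{proof}
Let $\C \in \msc K$ have a generating set $\{c_1,\dots,c_n\}$ of least
size, with $n \geq 2$. Let $O_i$ be the set of elements $u(c_i)$, where
$u$ is a possibly empty string. If $e \in O_i$, then $c_i=e$. If $O_i$
meets $O_j$ with $i \ne j$, then cancelling by (2) expresses one of
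$c_i,c_j$ in terms of the other. Both are impossible by minimality.
So $C$ is the disjoint union of $\{e\}$ and the $O_i$, and each of these
sets is closed under $G$. The map that fixes $O_i$ and sends everything
else to $e$ is a homomorphism, and these maps separate points. Hence every
finitely generated member of $\msc K$ embeds in a product of its
one-generated subalgebras.

Now let $\X \leq \msc K$, and let $\A \in \msc K$ satisfy the one-variable
quasi-identities of $\X$. Substituting unary terms in an arbitrary law of
$\X$, we see that the one-generated subalgebras of $\A$ are in $\X$.
So are its finitely generated subalgebras, and therefore $\A \in \X$.
By Lemma~\ref{atomic} and (6), a one-variable quasi-identity is equivalent
to some $P_s(x) \imp P_t(x)$, that is, to $P_s(x) \ifff P_{s+t}(x)$.
\end{proof}

\begin{thm}\label{main}
Let $\bS$ be a join semilattice with $0$ and $1$, and let $\msc F$ be any
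set of operators on $\bS$ fixing $1$. Then
$\op{Con}(\bS,+,0,\msc F) \cong \op{QTh}(\msc K)$ for a quasivariety
$\msc K$ of unary algebras with one constant.
\end{thm}

\begin{proof}
Take $\msc K$ as above. For $\theta \in \op{Con}(\bS,+,0,\msc F)$, let
$\msc K_\theta$ be the subquasivariety defined by the laws
$P_s(x) \ifff P_t(x)$ with $s \mathrel\theta t$. For $\X \leq \msc K$, let
$\theta_{\X}$ be the set of pairs $(s,t)$ such that $\X$ satisfies
$P_s(x) \ifff P_t(x)$. It is a congruence by (6) and (7). Both maps
reverse order, and $\msc K_{\theta_{\X}}=\X$ by Lemma~\ref{onevar}.
It remains to show that if $(s,t) \notin \theta$, then
$P_s(x) \ifff P_t(x)$ fails in $\msc K_\theta$.

By $(*)$, some $\theta$-closed ideal $I$ contains exactly one of $s,t$.
Build a rooted tree whose nodes are labelled by ideals, starting with the
label $I$ at the root. A node $y$ with label $J$ has
\begin{itemize}
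\item a child $y_f$ with label $f^{-1}(J)$ for each $f \in \msc F$, and
\item a child $y_r$ with label $J$ for each $r \in \{0\} \cup (S - J)$.
\end{itemize}
All labels are $\theta$-closed ideals, and they are proper because
$f(1)=1$. Let $\B$ consist of the nodes and a further element $e$ fixed by
all operations. Put $f(y)=y_f$, and put $q_r(y)=y_r$ if $r \notin J$ and
$q_r(y)=y_0$ if $r \in J$.

Then $P_r(y)$ holds exactly when $r$ is in the label of $y$, and $P_r(e)$
always holds. This gives (6)--(8) and the laws defining $\msc K_\theta$.
Laws (1)--(3) hold because the operations take each node to a child, and
(4) and (5) hold because the only coincidences among the $g(y)$ are
$q_r(y)=y_0$ for $r \in J$. Thus $\B \in \msc K_\theta$, and
$P_s(x) \ifff P_t(x)$ fails at the root.
\end{proof}

\section{Adjoining a top element}

Write $\K \dot+ \mbf 1$ for the lattice $\K$ with a new largest element.
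In this section and the next, \emph{endomorphisms} of a semilattice are
only required to preserve $+$.

\begin{thm}\label{top}
The following are equivalent for a lattice $\K$ with a largest element.
\begin{enumerate}
\item $\K \dot+ \mbf 1 \cong \op{QTh}(\msc K)$ for a quasivariety $\msc K$
of structures.
\item $\K \dot+ \mbf 1$ is isomorphic to the congruence lattice of a
semilattice with operators.
\item $\K$ is isomorphic to an interval of $\op{Con}(\bT,+,\msc E)$ for
some semilattice $\bT$ and some set $\msc E$ of endomorphisms.
\item $\K \dot+ \mbf 1 \cong \op{QTh}(\msc K)$ for a quasivariety $\msc K$
of unary algebras with one constant.
\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies (2) is \cite[Theorem~5]{AN1}. Clearly (2) implies (3),
and (4) implies (1).

Assume (3). Passing to a quotient, we may take the interval to be
$[\Delta,\theta]$, where $\Delta$ is equality. Form $\bS$ by adjoining new
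bounds $0$ and $1$ to $\bT$, and extend each member of $\msc E$ so as to
fix them. Whenever $I$ is empty or a $\theta$-closed ideal of $\bT$, add
the operator $c_I$ that sends $I \cup \{0\}$ to $0$ and everything else
to $1$. Call the resulting set of operators $\msc F$. They all fix $1$.

The congruences of $(\bS,+,0,\msc F)$ contained in $\theta \cup \Delta_S$
are exactly the relations $\psi \cup \Delta_S$ with
$\psi \in [\Delta,\theta]$. Any pair outside $\theta \cup \Delta_S$ is
separated by some $c_I$, using $(*)$ or $I=\varnothing$ or $I=T$.
A congruence containing such a pair identifies $0$ and $1$, and so is
universal. Hence $\op{Con}(\bS,+,0,\msc F) \cong \K \dot+ \mbf 1$, and
Theorem~\ref{main} gives (4).
\end{proof}

\section{Finite meet semidistributive lattices}

A lattice is \emph{join semidistributive} if $x \vee y = x \vee z$ implies
$x \vee y = x \vee (y \wedge z)$; \emph{meet semidistributivity} is the
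dual condition. Adaricheva, Gorbunov and Tumanov \cite{AGT} proved that
every finite join semidistributive lattice embeds in a lattice of algebraic
subsets. Dually, every finite meet semidistributive lattice embeds in the
congruence lattice of a semilattice. We need an embedding whose image is
cut out by endomorphisms.

Fix a finite join semidistributive lattice $\bL$. A \emph{word} is a
nonempty finite string of nonzero elements of $\bL$, and $\ell(w)$ denotes
the last letter of $w$. We identify letters with words of length one.
A finite set $\Sigma$ of words is \emph{admissible} if it is closed under
taking nonempty prefixes and satisfies this condition:
\begin{enumerate}
\item[(A)] if $w \in \Sigma$ and $\ell(w) \leq x \vee y$, then $w$ is a
prefix of some $w' \in \Sigma$, possibly $w$ itself, with
$\ell(w') \leq x$ or $\ell(w') \leq y$.
\end{enumerate}
The admissible sets, including $\varnothing$, form a semilattice $\bT$
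under union. For $x \in L$, let $\Sigma \mathrel{\theta_x} \Sigma'$ mean
that $\Sigma$ and $\Sigma'$ contain the same words $w$ with
$\ell(w) \leq x$. Each $\theta_x$ is a congruence of $\bT$, and
$\theta_0$ is universal. Condition (A) and closure under prefixes give
\[ \theta_{x \vee y} = \theta_x \cap \theta_y . \]
Semidistributivity is used only in the next lemma.

\begin{lm}\label{trees}
If $z \nleq x$, then there is an admissible set $\Sigma$ containing $z$,
all of whose words $w$ begin with $z$ and satisfy $\ell(w) \nleq x$.
\end{lm}

\begin{proof}
Use downward induction on $x$. Choose $m \geq x$ maximal with
$z \nleq m$. Then $m^* = m \vee z$ covers $m$. By join semidistributivity
there is a least $j$ with $m \vee j = m^*$, and we have $j \leq z$ and
$j \nleq m$. Any $p \leq m^*$ has $m \vee p \in \{m,m^*\}$, so
$p \leq m$ or $j \leq p$. Consequently, if $j \leq p \vee q$ while
$j \nleq p$ and $j \nleq q$, then $p$ or $q$ is not below $m^*$.

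For each $r \nleq m^*$, induction provides a set $\Sigma_r$ for the pair
$(r,m^*)$. Put
\[ \Sigma = \{z, zj\} \cup \{ zju : u \in \Sigma_r \text{ for some }
r \nleq m^* \}. \]
Condition (A) holds at $zj$ by the preceding paragraph, and then at $z$
because $j \leq z$. At the other words it is inherited from the
$\Sigma_r$. No word of $\Sigma$ has its last letter below $m$.
\end{proof}

\begin{thm}\label{sd}
Every finite meet semidistributive lattice is isomorphic to
$\op{Con}(\bT,+,\msc E)$ for a semilattice $\bT$ and a set $\msc E$ of
endomorphisms.
\end{thm}

\begin{proof}
Let $\bL$ be the dual of the given lattice, let $\bT$ be as above, and let
$\msc E$ consist of the endomorphisms of $\bT$ that preserve every
$\theta_x$. If $z \nleq x$, the set $\Sigma$ of Lemma~\ref{trees} gives
$(\varnothing,\Sigma) \in \theta_x - \theta_z$. So $x \mapsto \theta_x$ is
a dual order embedding of $\bL$ in $\op{Con}(\bT,\cup,\msc E)$. We show
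that it is onto.

We shall use the following test. A map $\tau : T \to T$ is in $\msc E$
provided that, for each word $w$, the statement $w \in \tau(\Gamma)$ is
either independent of $\Gamma$, or equivalent to $w' \in \Gamma$ for a
fixed word $w'$ with $\ell(w') \leq \ell(w)$. Below, $u$ ranges over
possibly empty strings.

Let $\psi \in \op{Con}(\bT,\cup,\msc E)$. Say that $\psi$ \emph{respects}
a word $w$ if, whenever $\Gamma \mathrel\psi \Gamma'$, we have
$w \in \Gamma$ iff $w \in \Gamma'$. Let $x$ be the join of the letters
that $\psi$ respects.

\claim{1} $\psi \leq \theta_x$.

It suffices to show that $\psi \leq \theta_z$ for each respected letter
$z$. Let $v$ be a word with $z'=\ell(v) \leq z$. Define
$\rho(\Gamma)=\varnothing$ if $v \notin \Gamma$, and otherwise
\[ \rho(\Gamma) = \{z\} \cup \{ zz'u : vu \in \Gamma \}. \]
This set is admissible; condition (A) at $z$ follows from (A) at $v$
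because $z' \leq z$. By the test, $\rho \in \msc E$. Since
$z \in \rho(\Gamma)$ iff $v \in \Gamma$, the congruence $\psi$ respects
$v$, as required.

\claim{2} $\theta_x \leq \psi$.

Let $\Sigma \mathrel{\theta_x} \Sigma'$. Consider the $\psi$-closed ideal
$I = \{\Gamma : (\Gamma \cup \Sigma) \mathrel\psi \Sigma\}$, and let $U$ be
the union of its members. Admissible sets are finite, so $\Gamma \in T$
belongs to $I$ iff $\Gamma \subseteq U$.

Suppose that $\Sigma' \nsubseteq U$. Take a shortest word
$v \in \Sigma' - U$, and put $z=\ell(v)$. Some $\Gamma_0 \in I$ contains
all the proper nonempty prefixes of $v$. Define
\[ \sigma(\Gamma) = \Gamma_0 \cup \{ vu : zu \in \Gamma \}. \]
This set is admissible, and $\sigma \in \msc E$ by the test. If
$z \notin \Gamma$, then $\sigma(\Gamma)=\Gamma_0 \in I$. If
$z \in \Gamma$, then $v \in \sigma(\Gamma)$, so
$\sigma(\Gamma) \notin I$. As $I$ is $\psi$-closed, $\psi$ respects $z$,
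and so $z \leq x$. But then $v \in \Sigma'$ implies
$v \in \Sigma \subseteq U$, a contradiction.

Hence $(\Sigma' \cup \Sigma) \mathrel\psi \Sigma$. By symmetry,
$\Sigma \mathrel\psi \Sigma'$.
\end{proof}

Lattices of quasi-equational theories are meet semidistributive
\cite{VG}. Combining Theorems~\ref{top} and~\ref{sd}, we obtain a
characterization.

\begin{cor}\label{coatom}
A finite lattice with exactly one coatom is a lattice of quasi-equational
theories if and only if it is meet semidistributive. Dually, for a finite
lattice $\bL$, the lattice $\mbf 1 \dot+ \bL$ is a subquasivariety lattice
if and only if\/ $\bL$ is join semidistributive. The quasivariety can be
taken to consist of unary algebras with one constant.
\end{cor}

For example, $\bL$ may be the lattice of closed sets of any finite convex
geometry. The leaf is the case $\bL=\op{Co}(\mbf 4)$.

\section{A finite semilattice with no representation}

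Let $\mbf\Omega_2$ be the chain $0<1<2$ with the operator $p$ given by
$p(0)=p(1)=0$ and $p(2)=1$. In this section
$\bS=\mbf\Omega_2 \times \mbf\Omega_2$, with the single operator
$f=p \times p$. We write $ij$ for the pair $(i,j)$, and $0$ for $00$.
Since $f(a) \leq a$ and $f^2=0$, the subalgebra generated by $a$ is
$\la a \ra = \{0,f(a),a\}$. If $a \neq 0$, its largest proper subalgebra is
$\la f(a) \ra$. The nonzero values of $f$ are
\[ f(20)=f(21)=10, \qquad f(02)=f(12)=01, \qquad f(22)=11 . \]

The congruences of a finite semilattice correspond dually, by $(*)$, to the
intersection-closed families of ideals containing $S$; see \cite{FN}.
A congruence is compatible with $f$ iff its family is closed under
$f^{-1}$. For $a=ij$, let $I_a$ be the ideal generated by $(2-i,2-j)$.
Then $I_0=S$, $I_a \cap I_b = I_{a+b}$ and $f^{-1}(I_a)=I_{f(a)}$.
Thus $\op{Con}\,\bS$ is dually isomorphic to the lattice $\op{Sub}\,\bS$ of
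subalgebras of $(S,+,0,f)$, which has $37$ elements.

Write $\op{Q}(\A)$ for the quasivariety generated by $\A$. We use three
standard facts \cite{VG}.
\begin{enumerate}
\item[(F1)] For quasivarieties $\X,\Y$, each member of $\X \vee \Y$ embeds
in a product of a member of $\X$ and a member of $\Y$.
\item[(F2)] Each nontrivial member of $\op{Q}(\A)$ embeds in a reduced
power $\A^\sharp$ of $\A$ over a proper filter.
\item[(F3)] Each structure $\C$ has a \emph{reflection} in $\X$: a
surjective homomorphism onto a member of $\X$ through which every
homomorphism from $\C$ to a member of $\X$ factors.
\end{enumerate}
Within one argument, $\sharp$ always refers to the same filter. It applies
to homomorphisms as well, and preserves embeddings, surjections, finite
products and fiber products.

\begin{thm}\label{counter}
There is no quasivariety $\msc K$ of structures such that
$\op{QTh}(\msc K) \cong \op{Con}(\mbf\Omega_2 \times \mbf\Omega_2)$.
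\end{thm}

\begin{proof}
Suppose that $\op{L}_q(\msc K) \cong \op{Sub}\,\bS$. Let $\Q_a$ and $\V_a$
be the quasivarieties corresponding to the subalgebras $\la a \ra$ and
$\{b : b \leq a\}$, respectively. Meets and joins of these are computed in
$\op{Sub}\,\bS$ without further comment. Let $\F_a$ be the free structure
of $\Q_a$ on $x_1,x_2,\dots$. For $\X \leq \msc K$, let $\op{V}(\X)$
consist of the members of $\msc K$ that satisfy all atomic laws of $\X$.

We first show that the lattice determines the relative subvarieties, by the
kind of argument used for equaclosure operators in \cite{AG}. Then we use a
fiber product to derive a condition on terms (Claim~6), and show that it is
untenable.

\claim{1} \emph{$\op{V}(\Q_a)=\V_a$ and $\op{Q}(\F_a)=\Q_a$ for every $a$.}

We begin by showing that $b \leq a$ implies $\Q_b \leq \op{V}(\Q_a)$.
We may assume that $a$ covers $b$. If $a$ has only one lower cover, then
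$b=f(a)$ and the assertion is clear. Otherwise $a=b+c$, where $\{b,c\}$ is
one of
\[ \{10,01\}, \quad \{20,11\}, \quad \{02,11\}, \quad \{21,12\}. \]
Then $\Q_a \leq \Q_b \vee \Q_c$. Homomorphic images preserve atomic laws,
so (F1) gives $\Q_a \leq (\Q_b \cap \op{V}(\Q_a)) \vee \Q_c$. If
$\Q_b \nleq \op{V}(\Q_a)$, it follows that $a \leq f(b)+c$, which is false
in every case.

Therefore $\op{V}(\Q_{a+b}) = \op{V}(\Q_a \vee \Q_b)$ for all $a,b$.
So the relation $a \sim b$ defined by $\op{V}(\Q_a)=\op{V}(\Q_b)$ is a
congruence of $(S,+)$. If $a \sim b$, then
$\F_a \cong \F_b \in \Q_a \cap \Q_b$, whence
$\op{V}(\Q_a)=\op{V}(\Q_a \cap \Q_b)$. As $\Q_{12} \cap \Q_{22}$ and
$\Q_{01} \cap \Q_{11}$ are trivial, $12 \not\sim 22$ and
$01 \not\sim 11$. Also $02 \not\sim 12$, for otherwise
$\Q_{02} \cap \Q_{12}=\Q_{01}$ would give $01 \sim 12$, and so
$01 \sim 11$. Symmetrically, $21 \not\sim 22$ and $20 \not\sim 21$.

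A congruence of $(S,+)$ other than equality collapses a covering pair.
Joining with $02$ or $20$, it collapses one of $(02,12)$, $(12,22)$,
$(20,21)$, $(21,22)$. Hence $\sim$ is equality. Now
$\Q_b \leq \op{V}(\Q_a)$ implies $a+b \sim a$, that is, $b \leq a$.
This proves $\op{V}(\Q_a)=\V_a$. Finally, for $a \ne 0$ the structure
$\F_a$ is not in $\Q_{f(a)}$, since $a \not\sim f(a)$. So it generates
$\Q_a$, and the claim is proved.

\medskip
By Claim~1 there are natural surjections $\F_a \to \F_b$ for $b \leq a$,
and these embed $\F_{a+b}$ in $\F_a \times \F_b$. Moreover,
\begin{enumerate}
\item[(H)] the image of a homomorphism from a member of $\V_b$ to a member
of $\Q_a$ lies in $\V_b \cap \Q_a$.
\end{enumerate}

\claim{2} \emph{A substructure $\B$ of $\F_{12}^\sharp$ lies in $\Q_{01}$
iff its image in $\F_{11}^\sharp$ is trivial. The same holds with $21$ and
$10$ in place of $12$ and $01$.}

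Necessity follows from (H), since $\V_{01} \cap \Q_{11}$ is trivial.
Conversely, $\F_{12}^\sharp \leq \F_{02}^\sharp \times \F_{11}^\sharp$.
If the image in $\F_{11}^\sharp$ is trivial, then $\B$ embeds in
$\F_{02}^\sharp$, and so $\B \in \Q_{02} \cap \Q_{12} = \Q_{01}$.

\claim{3} \emph{Let $\Q_{f(a)} \leq \Y \leq \msc K$ with
$\Q_a \nleq \Y$. Suppose that $\F_a \leq \C \in \Q_a \vee \Y$, and that
every endomorphism of $\F_a$ extends to an endomorphism of $\C$. Then the
reflection $\mu : \C \to \W$ of $\C$ in $\Q_a$ restricts to an embedding
of $\F_a$.}

By (F1), $\F_a$ embeds in a product of $\mu(\F_a)$ and a member of $\Y$.
Since $\F_a \notin \Y$, we have $\mu(\F_a) \notin \Q_{f(a)}$, so
$\mu(\F_a)$ generates $\Q_a$. Suppose that an atomic formula $\alpha$ holds
at $(\mu x_1,\dots,\mu x_n)$. Each endomorphism of $\C$ induces one of
$\W$, so $\alpha$ holds at $(\mu t_1,\dots,\mu t_n)$ for all
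$t_i \in F_a$. Thus $\alpha$ is a law of $\mu(\F_a)$, hence of $\Q_a$, and
it holds at $(x_1,\dots,x_n)$ in $\F_a$.

\claim{4} \emph{For each nontrivial $\B \in \Q_{11}$ there are
$\B_1 \in \Q_{10}$, $\B_2 \in \Q_{01}$, an embedding
$\B \leq \B_1 \times \B_2$, and a homomorphism $\lambda$ from
$\B_1 \times \B_2$ to a member of $\Q_{22}$ that restricts to an embedding
of $\B$.}

Let $\C \leq \F_{21} \times \F_{12}$ consist of the pairs whose coordinates
have the same image in $\F_{11}$. It contains the natural copy of
$\F_{22}$. Substitutions of terms for variables act on $\C$, so
endomorphisms of $\F_{22}$ extend to $\C$. The quasivariety $\op{Q}(\C)$
lies below $\Q_{21} \vee \Q_{12}$, which corresponds to
$\{0,10,01,11,21,12,22\}$.

Suppose that $\Q_{21} \leq \op{Q}(\C)$, so that some $\A \leq \C^\sharp$ is
isomorphic to $\F_{21}$. The projection of $\A$ to $\F_{12}^\sharp$ lies in
$\V_{21} \cap \Q_{12}=\Q_{01}$. By Claim~2, the image of $\A$ in
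$\F_{11}^\sharp$ is trivial. By Claim~2 again, the projection of $\A$ to
$\F_{21}^\sharp$ lies in $\Q_{10}$. So
$\F_{21} \in \Q_{10} \vee \Q_{01} = \V_{11}$, contrary to Claim~1.
Symmetrically, $\Q_{12} \nleq \op{Q}(\C)$. Hence
$\C \in \Q_{22} \vee \V_{11}$, and Claim~3 provides
$\mu : \C \to \W \in \Q_{22}$ that is an embedding on $\F_{22}$.

As $\Q_{11} \leq \Q_{22}$, we may assume that
$\B \leq \F_{22}^\sharp \leq \C^\sharp$. Let $\B_1$ and $\B_2$ be the
projections of $\B$ to $\F_{21}^\sharp$ and $\F_{12}^\sharp$. By (H) they
lie in $\Q_{10}$ and $\Q_{01}$. They have the same image in
$\F_{11}^\sharp$, and this image is trivial by Claim~2. Therefore the whole
product $\B_1 \times \B_2$ is contained in $\C^\sharp$. Take $\lambda$ to
be the restriction of $\mu^\sharp$.

\medskip
Call an element $u$ of a structure \emph{idempotent} if $\{u\}$ is a
trivial substructure. Since $\V_{10}$ and $\V_{01}$ meet $\Q_{22}$
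trivially, (H) gives the following in the setting of Claim~4.
\begin{enumerate}
\item[(C)] If $u_1 \in B_1$ is idempotent, then $\lambda$ is constant on
$\{u_1\} \times B_2$. If $u_2 \in B_2$ is idempotent, then $\lambda$ is
constant on $B_1 \times \{u_2\}$.
\end{enumerate}

\claim{5} \emph{Each member of $\V_{11}$ has exactly one idempotent $e$,
and it is the constant value of a fixed unary term.}

If $(u_1,u_2)$ and $(v_1,v_2)$ are idempotents of $\B$ in Claim~4, then (C)
gives $\lambda(u_1,u_2)=\lambda(u_1,v_2)=\lambda(v_1,v_2)$. So each member
of $\Q_{11}$ has at most one idempotent. Idempotence of $x$ is expressed by
a set of atomic formulae. By compactness, there is a finite conjunction
$\gamma(x)$ of these such that $\Q_{11}$ satisfies
\[ \gamma(x) \ \&\ \gamma(y) \imp x \approx y . \]

Now $\F_{01}$ embeds in some $\F_{12}^\sharp$, so by Claim~2 the structure
$\F_{11}^\sharp$ has an idempotent $u$. Since $\gamma(u)$ holds, some
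$e \in F_{11}$ satisfies $\gamma$. The diagonal image of $e$ in
$\F_{11}^\sharp$ must equal $u$, so $e$ is idempotent. Being unique, it is
fixed by every endomorphism of $\F_{11}$. Thus it is given by a unary term
$e(x)$, and $\V_{11}$ satisfies $e(x) \approx e(y)$ together with the
atomic laws saying that $e(x)$ is idempotent. Any idempotent $v$ of a
member of $\V_{11}$ satisfies $v=e(v)$, which gives uniqueness.

\claim{6} \emph{Let $t(\mbf x,\mbf y)$ be a term, where $\mbf x$ and
$\mbf y$ are tuples of the same length, and let $\mbf e=(e,\dots,e)$.
If $\Q_{01}$ satisfies $t(\mbf x,\mbf x) \approx e$, then $\V_{11}$
satisfies $t(\mbf x,\mbf e) \approx e$.}

Apply Claim~4 to $\B=\F_{11}$. Write the tuple of free generators as
$\mbf b=(\mbf b_1,\mbf b_2)$ in $\B_1 \times \B_2$, and put
$\mbf c=(\mbf e,\mbf b_2)$. By hypothesis
$t(\mbf b,\mbf c) \in B_1 \times \{e\}$. Using (C) twice,
\[ \lambda(t(\mbf b,\mbf e)) = t(\lambda\mbf b,\lambda\mbf e)
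 = t(\lambda\mbf b,\lambda\mbf c) = \lambda(t(\mbf b,\mbf c))
 = \lambda(e). \]
Both $t(\mbf b,\mbf e)$ and $e$ lie in $\B$, so they are equal.

\medskip
Now let $\D$ be the substructure of $\F_{10} \times \F_{02}$ generated by
the pairs $(x_i,x_i)$ and $(e,x_i)$. The pairs of the first kind generate a
copy of $\F_{12}$, and those of the second kind generate
$\{e\} \times \F_{02}$. Substitutions preserve both substructures, so
endomorphisms of $\F_{12}$ extend to $\D$. Every element of $\D$ has the
form $(t(\mbf x,\mbf e),t(\mbf x,\mbf x))$. Hence, by Claim~6,
\begin{enumerate}
\item[(D)] if $(u,v) \in D$ and $v$ maps to $e$ in $\F_{01}$, then $u=e$.
\end{enumerate}
This property passes to reduced powers.

\claim{7} $\D \in \Q_{12} \vee \Q_{02}$.

Let $\B \leq \D^\sharp$ belong to $\V_{11}$. Its projection $\B_2$ to
$\F_{02}^\sharp$ lies in $\V_{11} \cap \Q_{02}=\Q_{01}$. Let $\B'$ be the
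preimage of $\B_2$ under the surjection
$\F_{12}^\sharp \to \F_{02}^\sharp$. Then
$\B' \leq \F_{10}^\sharp \times \B_2$, so
$\B' \in \V_{11} \cap \Q_{12}=\Q_{01}$. By Claim~2, the image of $\B'$ in
$\F_{11}^\sharp$ is $\{e\}$. Consequently the image of $\B_2$ in
$\F_{01}^\sharp$ is $\{e\}$. By (D), $\B \leq \{e\} \times \B_2$, and so
$\B \in \Q_{01}$.

By (F2), it follows that $\op{Q}(\D) \cap \V_{11} \leq \Q_{01}$. Since
$\D \in \V_{12}$, the subalgebra corresponding to $\op{Q}(\D)$ is contained
in $\{0,01,02,12\}$. This proves the claim.

\medskip
By Claims~3 and~7, the reflection $\nu$ of $\D$ in $\Q_{12}$ is an
embedding on $\F_{12}$. The image under $\nu$ of $\{e\} \times \F_{02}$
lies in $\V_{02} \cap \Q_{12}=\Q_{01}$. So on this copy of $\F_{02}$ the
map $\nu$ factors through the natural map $\F_{02} \to \F_{01}$.

Let $\G$ be the preimage of $e$ under $\F_{12} \to \F_{11}$. Viewed in
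$\D$, each element of $\G$ has the form $(e,v)$, where $v$ maps to $e$ in
$\F_{01}$. Therefore $\nu(\G)$ is trivial, and so is $\G$. On the other
hand, the nontrivial structure $\F_{01}$ embeds in some $\F_{12}^\sharp$,
and by Claims~2 and~5 its copy lies in $\G^\sharp$. This contradiction
completes the proof.
\end{proof}

The example is present in a large class of semilattices.

\begin{cor}\label{square}
Let $\bT$ be a join semilattice with $0$ and $1$, and let $g$ be an
operator with $g^2(1) \ne g(1)$; for instance, let $g$ be nonzero and
nilpotent. Then $\op{Con}(\bT \times \bT,+,0,g \times g)$ is not a lattice
of quasi-equational theories.
\end{cor}

\begin{proof}
Let $J_0=\{s : s \leq g^2(1)\}$ and $J_1=g^{-1}(J_0)$. These ideals satisfy
$J_0 \subseteq J_1$ and $g^{-1}(J_1)=T$. Also $g(1) \in J_1-J_0$ and
$1 \notin J_1$. Sending $J_0$, $J_1-J_0$ and $T-J_1$ to $0$, $1$ and $2$
gives a homomorphism of $(\bT,+,0,g)$ onto $\mbf\Omega_2$. Thus
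$\op{Con}(\mbf\Omega_2 \times \mbf\Omega_2)$ is isomorphic to a principal
filter of the lattice in question. A principal filter of
$\op{QTh}(\msc K)$ is the lattice of theories of a subquasivariety of
$\msc K$, so Theorem~\ref{counter} applies.
\end{proof}

\section{Summary and remaining questions}

For a semilattice with $0$ and $1$, the algebraic structure of the monoid
of operators is no obstacle to a representation, provided that $1$ is
fixed. When $1$ is moved, a representation may not exist.

The semilattice of Theorem~\ref{counter} satisfies the pseudo-one condition
of \cite[Theorem~5]{AN2}, with $k=1$, so that necessary condition is not
sufficient. By \cite{JBN}, its congruence lattice is a lattice of
implicational theories in a language without equality. Thus equality
restricts even the finite lattices that can occur. By
Corollary~\ref{coatom}, this restriction disappears once a new top element
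is adjoined.

We have not characterized all finite lattices of quasi-equational theories,
and the following questions remain.
\begin{enumerate}
\item Theorem~\ref{main} and Corollary~\ref{square} decide whether all
finite direct powers of a bounded semilattice with one operator $f$ are
representable, except when $f^2(1)=f(1) \ne 1$. What happens in that case?
\item Is $37$ the least size of a congruence lattice of a semilattice with
operators that is not a lattice of quasi-equational theories?
\item Is it decidable whether a finite lattice is a lattice of
quasi-equational theories? It is for lattices with one coatom, by
Corollary~\ref{coatom}, and for coatomistic lattices, by \cite{ADG}.
\end{enumerate}

\end{document}
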